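\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Tile graphs and the conformal dimension of fractal cubes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cdim}{\operatorname{Cdim}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\model}{\mathsf{M}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
A fractal cube is obtained by dividing the unit cube into $N^d$ equal cubes, keeping some of them, and
iterating. We study how the tile graphs of a fractal cube connect its faces, and show that these connections
can carry an arbitrary computation. It follows that total disconnectedness is undecidable for fractal cubes
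in $\R^3$. We prove that the Ahlfors regular conformal dimensions of connected fractal cubes are exactly the
right-computable real numbers $Q\geq 1$. Already in $\R^3$ there is a connected fractal cube whose conformal
dimension is not a computable number.
\end{abstract}

\tableofcontents

\section{Introduction}

A self-similar set is specified by finitely many data, and one would like to read its invariants from these
data. Among the most elementary examples are the \emph{fractal cubes}: cut $[0,1]^d$ into $N^d$ equal cubes,
keep those indexed by a set $D$, and repeat. The Cantor set, the Sierpi\'nski carpet and the Menger sponge
arise in this way. The Hausdorff dimension of a fractal cube is $\log|D|/\log N$, and its connectedness can be
read from a finite graph \cite{Hata}. This paper concerns two invariants for which no such recipe is known.

The first is total disconnectedness. It matters for the Lipschitz classification, since totally disconnected
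fractal cubes with the same $N$ and $|D|$ are bi-Lipschitz equivalent \cite{XX}. When the property holds, it
shows up at a finite stage of the construction. The difficulty is to certify that it fails. Lau, Luo and Rao
\cite{LLR} found finite criteria for $d=2$ by planar arguments. To our knowledge, the existence of an
algorithm for $d\geq3$ has remained open. The undecidability theorems of Dube \cite{Dube} and of Jolivet and
Kari \cite{JK} deal with intersections and interior points of self-affine sets.

The second is the conformal dimension, introduced by Pansu \cite{Pansu} and used here in the Ahlfors regular
version of Bourdon and Pajot \cite{BP}. It is a basic quasisymmetry invariant of fractals, of boundaries of
hyperbolic groups and of limit spaces of self-similar groups (see \cite{MT,Nek}). Its value is known in few
cases. For the Sierpi\'nski carpet there are only estimates \cite{Kw}, while exact values are available for
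some symmetric iterated graph systems \cite{AE}. Conformal dimension one has been characterized for hyperbolic
groups without $2$-torsion \cite{CM} and for hyperbolic post-critically finite rational maps \cite{Park}. In
general the conformal dimension is a critical exponent of combinatorial moduli \cite{Car,BK,Kig}, which for a
fractal cube yields upper bounds converging to the true value. Can the conformal dimension of a self-similar
set be computed, and which numbers occur? We know of no earlier answer to either question.

The main goal of this paper is to settle these problems for fractal cubes. We take our approach from the work
of Bondarenko, D'Angeli and Nagnibeda \cite{BDN} on ends and cut-points. They build each tile graph from
copies of the preceding one, glued according to a model graph, and follow the partition of its boundary into
connected components. Their boundary is finite, so the partitions are states of a finite automaton and the
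answers are sofic subshifts. We follow the same recursion when the boundary grows with the level. The boundary
points that remain connected across a tile are again described by a subshift, but this subshift can now
simulate a Turing machine. Its emptiness decides total disconnectedness, and its entropy determines the
conformal dimension.

Other ideas are borrowed as well. The subshift is a variant of the construction of Aanderaa and Lewis
\cite{AL} with shifted Toeplitz sequences (see also \cite{JV}). The encoding of a real number as a frequency,
and then as an entropy, follows Hochman and Meyerovitch \cite{HM}. Computation by recursively defined
transformations of infinite words appears in \cite{BM}. The modulus estimates adapt arguments from
\cite{BK,Car,Car2}.

\subsection*{Plan of the paper and main results}

A real number is \emph{right-computable} if it is the infimum of a computable sequence of rationals. We prove
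the following.
\begin{itemize}
\item No algorithm decides whether a fractal cube in $\R^3$ is totally disconnected
(Theorem~\ref{th_disconnected}).
\item The conformal dimensions of connected fractal cubes, taken over all $d$, are exactly the
right-computable numbers $Q\geq1$ (Theorem~\ref{th_values}).
\item There is a connected fractal cube in $\R^3$ with non-computable conformal dimension, and no algorithm
decides whether a connected fractal cube in $\R^3$ has conformal dimension one (Theorem~\ref{th_R3}).
\end{itemize}

Section~\ref{sec_prelim} collects the background. Section~\ref{sec_conf} constructs the subshift. In
Section~\ref{sec_comp} we turn it into a fractal cube and describe the paths that cross its tile graphs. In
Section~\ref{sec_dim} we make the fractal cube connected and find its conformal dimension.
Section~\ref{sec_ex} contains examples.

\section{Preliminaries}\label{sec_prelim}

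\subsection{Fractal cubes and tile graphs}

Let $N\geq2$ and let $D\subset\{0,\ldots,N-1\}^d$ be a set of at least two \emph{digits}. The \emph{fractal
cube} $K$ is the non-empty compact set with $K=\bigcup_{w\in D}(K+w)/N$. We identify $w_1\ldots w_k\in D^k$
with the cube $\sum_j w_jN^{-j}+[0,N^{-k}]^d$ of \emph{level} $k$. Its \emph{position} is the integer vector
$\sum_jw_jN^{k-j}$, and its prefixes are its \emph{ancestors}. Distances are taken in the maximum norm. By
\cite{Hata}, $K$ is connected if and only if the intersection graph of the sets $K+w$, $w\in D$, is connected.

Let $G_k$ be the graph on $D^k$ in which intersecting cubes are adjacent.

\begin{defi}
For $d\geq3$, the \emph{tile graph} $T_k$ is the graph on $D^k$ in which two cubes are adjacent if their
positions differ by $\pm e_1$, $\pm e_2$ or $\pm e_3$.
\end{defi}

The graph $T_{k+1}$ is an inflation of $T_k$: it consists of $|D|$ copies of $T_k$, joined along the faces of
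the first-level cubes. Paths may repeat vertices. Replacing the cubes of a path by their ancestors of a given
level gives its \emph{projection} to that level.

\subsection{Conformal dimension and modulus}

The \emph{conformal dimension} $\Cdim K$ is the infimum of the Hausdorff dimensions of Ahlfors regular metric
spaces quasisymmetric to $K$.

For a cube $w$ of level $j$, let $w^*$ be the concentric cube three times as large. Let $\Gamma_k(w)$ be the
set of paths in $G_{j+k}$ that stay in $w^*$, start in $w$, and end at a cube meeting $\partial w^*$. A
\emph{weight} is a non-negative function $\rho$ on the cubes of one level. The $\rho$-\emph{length} of a path
is the sum of $\rho$ over the set of its cubes. Put
\[
M_p(k)=\sup_w\ \inf\bigl\{\,\|\rho\|_p^p : \text{ all paths in $\Gamma_k(w)$ have $\rho$-length at least $1$}\bigr\},
\]
where $w$ runs over the cubes of all levels. This quantity is non-increasing in $p$.

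\begin{theor}[Carrasco Piaggio \cite{Car}, also Keith and Kleiner; see \cite{Kig}]\label{th_car}
For every fractal cube,
$\Cdim K=\inf\{p>0:\liminf_{k\to\infty} M_p(k)=0\}$.
\end{theor}

The theorem is proved in \cite{Car} for compact, doubling, uniformly perfect spaces, using covers by balls.
Passing from balls to cubes changes the moduli by a bounded factor and a bounded shift of $k$.

\begin{lemma}\label{lem_weights}
Let $p\geq1$ and $k>m\geq2$. Let $w$ have level $j$, and let $\rho$ be a weight of level $j+m$. There is a
weight $\rho'$ of level $j+k$, supported in the union of the $u^*$ with $\rho(u)>0$, such that
\[
\|\rho'\|_p^p\leq 3^{dp}M_p(k-m)\|\rho\|_p^p,
\]
and the $\rho'$-length of every path in $\Gamma_k(w)$ is at least the $\rho$-length of its projection.
\end{lemma}
\begin{proof}
Let $\rho_u$ be an optimal weight for $\Gamma_{k-m}(u)$, and put $\rho'=\sum_u\rho(u)\rho_u$. A path in
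$\Gamma_k(w)$ is too large to fit in $u^*$. So if it visits $u$, it contains a path from $\Gamma_{k-m}(u)$.
The norm estimate holds because each cube lies in at most $3^d$ of the sets $u^*$.
\end{proof}

\begin{prop}\label{prop_right}
The conformal dimension of a fractal cube is either $0$ or a right-computable number $Q\geq1$. It is at
least $1$ if $K$ contains a non-degenerate continuum.
\end{prop}
\begin{proof}
If for some $k$ all sets $\Gamma_k(w)$ are empty, then $\Cdim K=0$. This cannot happen when $K$ contains a
non-degenerate continuum. Otherwise $M_p(k)\geq1$ for $p\leq1$, so $\Cdim K\geq1$.

Lemma~\ref{lem_weights} gives $M_p(k)\leq3^{dp}M_p(m)M_p(k-m)$. Hence $\Cdim K$ is the infimum of the
rationals $p\geq1$ such that $3^{dp}M_p(m)<1$ for some $m\geq2$. The modulus of $\Gamma_m(w)$ depends only on
which neighbors of $w$ are present, so finitely many cubes $w$ suffice to compute $M_p(m)$. The strict
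inequality is then witnessed by rational weights, and these $p$ can be enumerated.
\end{proof}

\subsection{Tilings}

A set $\cP\subset\{0,\ldots,4\}^{\N}$ is \emph{effectively closed} if some Turing machine, given a sequence on
a read-only tape, halts exactly when the sequence is not in $\cP$. We use the standard simulation of such a
machine by Wang tiles with a constraint at the origin (see \cite{Hanf,JV}). It produces, effectively from the
machine, a finite set of Wang tiles $\theta$, a value $t(\theta)\in\{0,\ldots,4\}$ for each tile, and a subset
of \emph{corner tiles}. By a \emph{tiling} we mean a valid tiling $\Theta$ of $\N^2$ with a corner tile at the
origin. The tile set has two properties:
\begin{itemize}
\item in every tiling, $t(\Theta(i,j))=0$ for $j>0$;
\item the sequences $(t(\Theta(i,0)))_{i\geq0}$ given by tilings are exactly the elements of $\cP$.
\end{itemize}

From now on we fix $\cP$, such a tile set, and an integer $B\geq1$. Put
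\begin{equation}\label{eq_h}
\beta=\max\Bigl\{\sum_{i\geq0}t_i5^{-i}:(t_i)\in\cP\Bigr\},\qquad h=\tfrac43\,\beta\log B,
\end{equation}
with $\beta=0$ if $\cP$ is empty.

\section{Configurations with shifted tracks}\label{sec_conf}

In this section we express the existence of a tiling by a finite-state condition that must survive
independent shifts of several sequences.

\subsection{Regular sequences}

Let $b\in\{5,6\}$. A word or a bi-infinite sequence $x$ over $\{1,\ldots,b-1\}$ is \emph{patterned} if there is
a residue class $C$ modulo $b$ such that $x(c+t)=t$ for $c\in C$ and $1\leq t<b$, wherever $x$ is defined. The
elements of $C$ are the \emph{holes}. The class $C$ is unique when the length is at least $b$. The restriction
of $x$ to the holes is the \emph{derived} sequence. We call $x$ \emph{twice patterned} if $x$ and its derived
sequence are patterned. A bi-infinite sequence has either property if and only if all its subwords of length
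$42$ have it.

A bi-infinite sequence is \emph{regular} if it and all its successive derived sequences are patterned. Their
holes form cosets $\Z=C_0\supset C_1\supset\cdots$, where $C_i$ is a coset of $b^i\Z$. The positions in
$C_i\setminus C_{i+1}$ have \emph{rank} $i$. Outside $C_i$ the sequence is determined by $C_i$.

\subsection{Forbidden patterns}

A \emph{configuration} is a bi-infinite sequence with five tracks. The \emph{main track} carries quadruples
$(x_5,x_6,\theta,r)$, where $1\leq x_b<b$, $\theta$ is a tile, and $1\leq r\leq B^{t(\theta)}$. The entry $r$
is \emph{passive}: no rule will refer to it. The four \emph{auxiliary tracks} are $y_5,z_5,y_6,z_6$, with
$1\leq y_b,z_b<b$.

Let $\Delta_b$ be the set of positions at which $x_b,y_b,z_b$ are not all equal. A \emph{$b$-window} is a set
of $42$ consecutive elements of $\Delta_b$, among which there are two consecutive ones at which
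$x_b,y_b,z_b$ are pairwise distinct.

Suppose that $n$ is the last element of a $b$-window along which $x_b$ is twice patterned. We say that $n$ has
\emph{$b$-mark} $0$ if it is not a hole of this word. It has $b$-mark $1$ if it is a hole of the word but not of
the derived word. The \emph{mark} of $n$ is the pair of its $5$-mark and $6$-mark, when both are defined.

The following patterns are \emph{forbidden}.
\begin{itemize}
\item[(F1)] $42$ consecutive positions on which one of the six sequences $x_b,y_b,z_b$ is not patterned, or
among which some position is a hole of neither $x_5$ nor $x_6$ and does not carry a corner tile.
\item[(F2)] A $b$-window along which one of $x_b,y_b,z_b$ is not twice patterned.
\item[(F3)] A position of mark $(0,0)$ with tile $\theta$, together with a position with tile $\theta'$ such
that one of the following holds: its mark is $(0,0)$ and $\theta'\neq\theta$; its mark is $(1,0)$ and
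$\theta'$ may not stand to the right of $\theta$; its mark is $(0,1)$ and $\theta'$ may not stand above
$\theta$.
\end{itemize}
A finite automaton reading from left to right detects these patterns. It remembers the symbols at the last
$42$ positions and at the last $42$ elements of each $\Delta_b$, and the pairs (mark, tile) seen so far.

Call a configuration \emph{regular} if its six sequences are regular and there is a tiling $\Theta$ such that
every position of rank $i$ for $x_5$ and rank $j$ for $x_6$ carries the tile $\Theta(i,j)$.

\begin{prop}\label{prop_conf}
A configuration is regular if and only if no forbidden pattern appears when its auxiliary tracks are shifted
to the right by arbitrary non-negative amounts.
\end{prop}
\begin{proof}
Assume that no forbidden pattern appears. By (F1) the six sequences are patterned. Suppose that the cosets
$C_1,\ldots,C_{i+1}$ are already defined for $x_b,y_b,z_b$. Shift $y_b$ and $z_b$ so that
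\[
C_{i+1}(y_b)=C_{i+1}(x_b)+b^i,\qquad C_{i+1}(z_b)=C_{i+1}(x_b)+2b^i.
\]
The three sequences now have the same $C_i$ and agree outside it. At $c+tb^i$, where $c\in C_{i+1}(x_b)$, their
values are $t,t-1,t-2$ modulo $b$, whenever these residues are non-zero. At least two are non-zero, so
$\Delta_b=C_i$. The values are pairwise distinct for $t=3,4$, so any $42$ consecutive elements of $C_i$ form a
window. By (F2) the cosets $C_{i+2}$ are defined. Thus all six sequences are regular.

Use this alignment with $i$ for $b=5$ and with $j$ for $b=6$ at the same time. The marks $(0,0)$, $(1,0)$,
$(0,1)$ then correspond to the ranks $(i,j)$, $(i+1,j)$, $(i,j+1)$. Every pair of ranks occurs, because $5$
and $6$ are coprime. By (F3) the tile depends only on the ranks and the Wang rules hold. By (F1) the tile of
ranks $(0,0)$ is a corner tile.

Conversely, regularity is preserved by shifts of the auxiliary tracks, so it suffices to show that a regular
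configuration has no forbidden pattern. This is clear for (F1). If $x_b,y_b,z_b$ have the same $C_i$ for all
$i$, then $|\Delta_b|\leq1$ and there are no $b$-windows. Otherwise let $i$ be the largest index for which the
three cosets $C_i$ coincide.

If exactly two of the cosets $C_{i+1}$ coincide, the corresponding two sequences agree outside this common
coset. Between any two of its elements there is an element of $\Delta_b$ outside it, so again there are no
$b$-windows. If the three cosets $C_{i+1}$ are distinct, then $\Delta_b=C_i$ as above. The $b$-marks $0$ and
$1$ then mean the ranks $i$ and $i+1$. Hence (F2) and (F3) do not occur.
\end{proof}

\begin{lemma}\label{lem_count}
Regular configurations exist if and only if $\cP\neq\emptyset$. They have at most $e^{hm+o(m)}$ subwords of
length $2m$. If $\cP\neq\emptyset$, at least $e^{hm-o(m)}$ of these subwords have pairwise different main tracks.
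\end{lemma}
\begin{proof}
The first statement is clear. Positions of ranks $(i,0)$ form a periodic set of density $\frac23\,5^{-i}$.
Fix $I$. There are finitely many choices for the six cosets $C_I$ and for the tiles $\Theta(i,j)$ with $i,j<I$.
Outside these cosets, a set of density at most $6\cdot5^{-I}$, such a choice determines everything except the
passive entries. In $2m$ positions those can be chosen in at most $B^{\frac43\beta m+O_I(1)}$ ways. Letting $I$
grow gives the upper bound. For the lower bound, fix a tiling that attains $\beta$ and vary the passive entries.
\end{proof}

\section{Components of tile graphs}\label{sec_comp}

We now build a fractal cube in which, roughly speaking, one thin wire crosses the unit cube for every regular
configuration.

\subsection{Letters and delays}

Let $A$ be the set of blocks of two consecutive columns of a configuration. Its elements are \emph{letters}.
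A word over $A$ has five tracks, with two symbols per letter on each track. Two words \emph{agree to depth $j$}
if the first $j$ symbols of every track coincide.

For an auxiliary track $\tau$ and a symbol $s$ of this track, the \emph{delay} $\delta_{\tau,s}$ inserts $s$ at
the beginning of track $\tau$. Let $a_\tau$ be the second symbol of a letter $a$ on track $\tau$. Then
\begin{equation}\label{eq_delay}
\delta_{\tau,s}(a\xi)=a'\,\delta_{\tau,a_\tau}(\xi),
\end{equation}
where the letter $a'$ depends only on $\tau,s,a$. For given $\tau$ and $s$, at most five letters $a$ give the
same $a'$.

Fix a deterministic finite automaton over $A$, with initial state $q_0$ and partially defined transitions
$q\cdot a$, that reads an infinite word from $q_0$ if and only if the word has no forbidden pattern. It ignores
the passive entries. We use the following \emph{types}: the \emph{plain} type, a \emph{test} for each state
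$q$, and a \emph{delay} for each pair $(\tau,s)$. List the types, writing each delay twice, and let $J$ be the
length of the list.

\subsection{The model graph}

Put $g=2J+2$ and $R=8J+13$. For $i\in\{1,2,3\}$, taken modulo $3$, the \emph{ladder} in direction $e_i$ consists
of the following integer points $xe_i+ye_{i+1}$:
\[
(x,0)\ \text{ for }0\leq x\leq R,\ x\neq g+1;\qquad (x,2)\ \text{ for }g\leq x\leq g+2J;\qquad
(g+2j,1)\ \text{ for }0\leq j\leq J.
\]
For $j\geq1$ the point $(g+2j,1)$ is the $j$-th \emph{rung}. The $j$-th \emph{link} is the path from $(0,0)$ to
$(R,0)$ that goes up at $x=g$ and comes down through the $j$-th rung. Every link has $R+4$ steps.

Let $o=(R+3)/2$. The points of $(o,o,o)+R\Z^3$ are \emph{nodes}. Let $U$ be the union of the three ladders
attached at all nodes, viewed as an induced subgraph of $\Z^3$. The planes $x_i\in R\Z-\frac12$ cut the links
in direction $e_i$ exactly in half, beyond their rungs, and miss the other links.

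\begin{lemma}\label{lem_rigid}
If $z\notin R\Z^3$, then $U+z$ contains no link of $U$.
\end{lemma}
\begin{proof}
A link begins with $g$ steps $e_i$, two steps $e_{i+1}$ and one step $e_i$. We show that in $U$ such a path can
start only at a node. A straight run of $g$ steps lies on a line through nodes. On this line a step $e_{i+1}$ is
possible only at the foot of a rung, at a node, and at $x=g$. The foot of a rung is preceded by fewer than $g$
straight steps. A node is excluded because the point $(1,2)$ is not in $U$. So the turn is made at $x=g$.
\end{proof}

The \emph{model graph} is $\model=U/R\Z^3$, and its vertices are \emph{channels}. A channel $c$ has a
\emph{port} in direction $\pm e_i$ if $c\pm e_i\in\model$. It has between two and six ports. The $j$-th rungs,
and the links through them, get the $j$-th type on our list. All other channels are plain. One port of a delay
rung is declared its \emph{input} and the other its \emph{output}. The two entries of a delay on the list
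receive the two possible choices.

\subsection{The digit set}

For each channel $c$ we prescribe a family of stars. Every arm of a star ends at a \emph{terminal} $(\pi,a)$,
where $\pi$ is a port of $c$ and $a\in A$. The arms will be chains of links, all plain except those listed.
\begin{itemize}
\item \emph{$c$ is plain.} For each letter $a$ there is a star with one arm to $(\pi,a)$ for every port $\pi$.
Each arm contains a test $q_0$. It then contains, for each auxiliary track $\tau$ in turn, two delays
$(\tau,a_\tau)$ whose outputs face each other.
\item \emph{$c$ is a test $q$.} For each letter $a$ such that $q\cdot a$ is defined there is a star with one arm
to $(\pi,a)$ for each of the two ports. One arm contains a test $q\cdot a$.
\item \emph{$c$ is a delay $(\tau,s)$.} For each letter $a'$ occurring in \eqref{eq_delay} there is a star. It
has an arm to $(\text{output},a')$, and an arm to $(\text{input},a)$ for every $a$ that gives $a'$. The latter
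arm contains a delay $(\tau,a_\tau)$ whose output faces the center.
\end{itemize}

No star has more than six arms. Draw all the stars disjointly in a grid $\{0,\ldots,n-1\}^3$, subject to the
following conditions.
\begin{itemize}
\item Only the terminals lie on the boundary. A terminal lies on the face given by the direction of its port,
at least five steps from the other faces.
\item For each edge $\{c,c+e_i\}$ of $\model$ and each letter $a$, a separate line in direction $e_i$ is
reserved. Its two ends are used only for the terminals with letter $a$ at the two ports of this edge.
\item All arms have the same number $\ell\geq9$ of edges.
\end{itemize}
Such a drawing exists. In three dimensions the stars can be drawn disjointly by grid paths with the prescribed
ends. Subdivide the grid by a large even factor $\lambda$. Every arm now has even length $O(\lambda)$, and has
room for a zigzag that adds any even number of steps up to a fixed multiple of $\lambda^2$. So the lengths can be
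made equal. A drawing can be found by exhaustive search.

Put $N=nR$ and identify the grid with the nodes in $\{0,\ldots,N-1\}^3$. Replace each edge of the drawing by a
link of the prescribed type. Prolong each arm to its face by half of a plain link, and call the last point a
\emph{terminal digit}. Let $D\subset U$ be the resulting set. For $w\in D$, let $\ch(w)$ be the channel for
which the star of $w$ was drawn, and let $\bar w\in\model$ be the residue of $w$ modulo $R$.

The stars are trees, and they are the components of $T_1$. Terminal digits are the only digits on the boundary.
Each lies on one face, and those on different faces are more than $3R$ apart. The path between two terminal
digits of a star has exactly
\[
L=(2\ell+1)(R+4)
\]
digits.

\medskip\noindent\textbf{The layered version.} Above, $d=3$ and $L$ depends on $B$. To remove this dependence,
draw the stars for $B=1$ only. The main track of the letter is the same at all terminals of a star, so the stars
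for general $B$ are copies of these, one for each choice of the two passive entries. Take $d>3$ with
$2^{d-3}\geq B^8$, and put different choices in different layers $\Z^3\times\{v\}$, $v\in\{1,3\}^{d-3}$.
Everything below applies to both versions. In the layered version, residues and faces refer to the first three
coordinates.

\subsection{Phases}

A \emph{face cube} is a cube of level $k\geq1$ whose digits are all terminal digits on the same face. Its first
digit determines a channel and a port, and the letters of its digits form its \emph{word} in $A^k$. Its
\emph{label} is this word, with one exception: at the output of a delay $(\tau,s)$ we delete the first symbol
of track $\tau$, which is necessarily $s$.

If $wu$ and $w'u'$ are adjacent in $T_{k+1}$ and $w\neq w'$ are digits, then $u$ and $u'$ are face cubes with the
same word. A \emph{crossing} of level $k$ is a path in $T_k$ between face cubes on different faces.

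The \emph{phase} of $w_1\ldots w_k$ at the place $j$, where $1\leq j<k$, is
$\ch(w_{j+1})-\bar w_j\in(\Z/R\Z)^3$. A cube is \emph{in phase} if all its phases are zero. An in-phase face
cube is determined by its channel, port and word.

\begin{lemma}\label{lem_phase}
Phases are constant along paths in $T_k$. Every crossing is in phase.
\end{lemma}
\begin{proof}
Consider a step in direction $e_i$. If it stays in one cube of level $j$, then $w_j$ is unchanged and $w_{j+1}$
stays in its star. Otherwise $\bar w_j$ increases by $e_i$. The digit $w_{j+1}$ then passes to the opposite
terminal digit, so its channel also increases by $e_i$.

Suppose that a path has phase $z\neq0$ at the place $j$. The positions of its ancestors of level $j$ form a
connected subset of $U-z$. The set of all positions of level $j$ is a union of links and half-links. By
Lemma~\ref{lem_rigid} our subset contains no whole link, so its diameter is at most $2R$. This is too small for
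a crossing.
\end{proof}

\subsection{Routes}

Let $c$ be a channel and let $\xi=a\xi'$ be an infinite word. The word \emph{selects} a star of $c$ and one arm
for each port. For a plain channel or a test, it selects the star of the letter $a$, if there is one. For a
delay, it selects the arms to $(\text{input},a)$ and $(\text{output},a')$, with $a'$ as in \eqref{eq_delay}.

For a digit $w$ on the selected arms, put $\xi_w=\delta_{\tau,a_\tau}\xi'$ in two cases:
\begin{itemize}
\item $c$ is plain, and $w$ lies strictly between two paired delay rungs of track $\tau$;
\item $c$ is a delay of track $\tau$, and $w$ lies strictly on the output side of the selected delay rung.
\end{itemize}
In all other cases put $\xi_w=\xi'$.

\begin{defi}
Let $\pi\neq\pi'$ be ports of $c$. The \emph{route} of level $0$ of $\xi$ between them is the unit cube. To get
the route of level $m+1$, follow the $L$ digits $w$ of the selected arms from $\pi$ to $\pi'$. Each $w$ is
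entered and left through two ports of the channel $\bar w$. Place in the cube $w$ the route of level $m$ of
$\xi_w$ between these ports. The route is undefined if at some stage there is no star to select. The word $\xi$
is \emph{admissible} for $(c,\pi,\pi')$ if its routes of all levels are defined.
\end{defi}

By induction on $m\geq1$, a route of level $m$ is a simple in-phase path of $L^m$ cubes in $T_m$ that depends only
on the first $m$ letters of $\xi$. Its ends are face cubes whose words are prefixes of $\xi$, or of
$\delta_{\tau,s}\xi$ at the output of a delay $(\tau,s)$. This is why the routes in consecutive digits fit
together. The main track is never delayed, so any cube of the route determines the main track of the first $m$
letters of $\xi$.

\begin{prop}\label{prop_admissible}
Admissible words have at most $e^{hm+o(m)}$ prefixes of length $m$. If $\cP=\emptyset$, there are no admissible
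words. If $\cP\neq\emptyset$, then between any two ports of a plain channel there are $e^{hm-o(m)}$ pairwise
disjoint routes of level $m$.
\end{prop}
\begin{proof}
Let $V$ be the closed set of words admissible for some pair of ports of some plain channel. If $a\xi'$ is
admissible for any channel, then $\xi'\in V$. In particular, $V$ is shift-invariant. If $a\xi'\in V$, then
$\delta_{\tau,a_\tau}\xi'\in V$ for every auxiliary track $\tau$. Moreover, $\xi'$ is then admissible for a test
$q_0$, so it has no forbidden pattern.

Let $Y$ be the set of bi-infinite words all of whose subwords occur in words of $V$ arbitrarily far to the
right. It has the same topological entropy as $V$, and it is non-empty if $V$ is. By the preceding paragraph, $Y$
has no forbidden patterns and is invariant under shifting an auxiliary track one symbol to the right. So $Y$
consists of regular configurations, by Proposition~\ref{prop_conf}. Lemma~\ref{lem_count} gives the first two
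statements.

Conversely, if $\xi$ is the right half of a regular configuration, then so is every $\xi_w$, and the automaton
reads it from $q_0$. By induction all routes of $\xi$ in a plain channel are defined. Words whose main tracks
differ in the first $m$ letters have disjoint routes of level $m$. Apply Lemma~\ref{lem_count} again.
\end{proof}

\subsection{The partition of the boundary}

The components of $T_k$ partition the face cubes. As in \cite{BDN}, we pass from this partition at one level to
the next by cutting paths along the inflation. Let $\gamma$ be an in-phase path in $T_k$, $k\geq2$, between face
cubes. Cut it wherever the first digit changes. After deleting the first digit, a \emph{piece} lying in $w$
becomes an in-phase path in $T_{k-1}$ between face cubes of the channel $\bar w$.

\begin{lemma}\label{lem_labels}
Let $\gamma$ be an in-phase path in $T_k$, $k\geq1$, between face cubes.
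\begin{enumerate}
\item The labels of its ends agree to depth $k$.
\item Suppose that these labels agree with an infinite word $\xi$ to depth $j$, where $3\leq j\leq k$. Then the
ends of $\gamma$ lie in the terminal digits of the arms selected by $\xi$. For every digit $w$ on these arms, the
labels of the ends of the pieces in $w$ agree with $\xi_w$ to depth $j-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The path lies in one star, which gives item 1 for $k=1$. Let $k\geq2$ and assume item 1 for $k-1$. To each end of
a piece, with word $u$, we assign a word $\hat u$. Consecutive pieces will have the same $\hat u$ where they meet.

\emph{A plain channel or a test.} Let $a$ be the letter of the star. If the end lies between two paired delay rungs
of track $\tau$, obtain $\hat u$ from $u$ by deleting the first symbol of this track. Otherwise put $\hat u=u$. At
both ports of a delay rung, $\hat u$ is the label. In the other digits we delete at most one symbol. Hence every
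piece preserves $\hat u$ to depth $k-2$. The labels of the ends of $\gamma$ have the form $a\hat u$, so they agree
to depth $k$.

In item 2, write $\xi=a\xi'$. All the words $\hat u$ agree with $\xi'$ to depth $j-2$. Each deleted symbol is
$a_\tau$, since this holds at the output of a delay and plain pieces preserve the first symbol. This proves item 2.

\emph{A delay $(\tau,s)$.} Let $a'$ be the output letter of the star. If the end lies on the input side of the
delay rung of the arm to $(\text{input},a)$, put $\hat u=\delta_{\tau,a_\tau}u$. Otherwise put $\hat u=u$. Every
piece preserves $\hat u$ to depth $k-1$. By \eqref{eq_delay}, applying $\delta_{\tau,s}$ to the label of either
end of $\gamma$ gives $a'\hat u$. These two words agree to depth $k+1$, so the labels agree to depth $k$.

In item 2, with $\xi=a\xi'$, all the words $\hat u$ agree with $\delta_{\tau,a_\tau}\xi'$ to depth $j-2$. Undoing
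the delay costs at most one more symbol.
\end{proof}

A family of paths between face cubes of one channel \emph{connects} the ports $\pi$ and $\pi'$ if there is a
sequence of ports from $\pi$ to $\pi'$ in which any two consecutive ports contain the ends of a path of the family.

\begin{lemma}\label{lem_route}
Let $k>3m$. Suppose that a family of in-phase paths in $T_k$ connects two different ports, and that the labels of
all their ends agree with $\xi$ to depth $3m$. Then the route of level $m$ of $\xi$ between these ports is
defined, and the family visits each of its cubes.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. Let $m\geq1$. By Lemma~\ref{lem_labels}, all paths lie in the star selected by $\xi$,
and all ends at a given port lie in the same terminal digit. Let $w$ be a digit on the route of level $1$. The
star is a tree, so every excursion from $w$ returns through the port by which it left. Therefore the pieces in
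$w$ connect the two ports of $\bar w$ used by the route. Their labels agree with $\xi_w$ to depth $3(m-1)$, and
induction applies to them.
\end{proof}

\begin{prop}\label{prop_crossing}
For every $m$ there is $k$ such that each crossing of level $k$ visits all cubes of the route of level $m$ of
some admissible word.
\end{prop}
\begin{proof}
By compactness there is $m'\geq m$ with the following property. If the route of level $m'$ of a word is defined,
then its first $m$ letters begin a word admissible for the same channel and ports. Take $k=3m'+1$. A crossing is
in phase by Lemma~\ref{lem_phase}. Let $\xi$ extend the label of its first cube, and apply
Lemmas~\ref{lem_labels} and~\ref{lem_route} with $m'$ in place of $m$.
\end{proof}

\subsection{Total disconnectedness}

\begin{theor}\label{th_disconnected}
There is no algorithm which, given $N$ and $D\subset\{0,\ldots,N-1\}^3$, decides whether the fractal cube is
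totally disconnected.
\end{theor}
\begin{proof}
Given a Turing machine, let $\cP$ be empty if it halts on the empty input, and let $\cP=\{0,\ldots,4\}^{\N}$
otherwise. Take $B=1$. The construction of $D$ from the machine is effective.

If $\cP\neq\emptyset$, there are routes of all levels between two opposite faces. A Hausdorff limit of them is a
non-degenerate continuum in $K$.

If $\cP=\emptyset$, then by Propositions~\ref{prop_admissible} and~\ref{prop_crossing} there is a level $k$ without
crossings. No digit lies on two faces, so every path in $G_{j+1}$ projects to a path in $T_j$. A non-degenerate
continuum in $K$ would therefore give, for large $j$, a path in $T_{j+k}$ that passes through a cube of level $j$
from one face to another. This is a crossing of level $k$, a contradiction.
\end{proof}

\section{Conformal dimension}\label{sec_dim}

\subsection{Making the fractal cube connected}

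We enlarge $D$ by a set $D^+$ of digits that join the stars through single points.

Let $d=3$, and divide $\{0,\ldots,N-1\}^3$ into blocks of side $R$. Let $D^+$ consist of:
\begin{itemize}
\item the points of $\{1,\ldots,N-2\}^3$ with at least two coordinates congruent to $1$ modulo $R$;
\item the main diagonals of the two blocks at the corners $(0,0,0)$ and $(N-1,N-1,N-1)$;
\item the main diagonal of each block that contains the center of a star, except for the center itself.
\end{itemize}
The two corners are the only new digits on the boundary.

In the layered version, let $D^+$ consist of the slab $\{1,\ldots,N-2\}^3\times\{2\}\times\{1,2,3\}^{d-4}$ and the
lines through $(1,1,1,2,\ldots,2)$ in the directions $e_4,\ldots,e_d$.

From now on $K$, $G_k$ and $T_k$ refer to the digit set $D\cup D^+$. It has three properties.
\begin{itemize}
\item[(C1)] \emph{$K$ is connected.} Fixed points of opposite digits show that $K$ meets $K+e_i$ for every $i$. For
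$d=3$ it also meets $K+(1,1,1)$. The digit set is connected by steps along these vectors and their opposites.
\item[(C2)] \emph{The new digits do not occur in crossings.} In the directions $\pm e_1,\pm e_2,\pm e_3$, a digit
of $D^+$ is adjacent neither to a digit of $D$ nor to a digit of a neighboring cube. So a path in $T_k$ through a
cube whose $(j+1)$-st digit is in $D^+$ stays in one cube of level $j$. In particular,
Proposition~\ref{prop_crossing} remains true.
\item[(C3)] \emph{All other contacts are single points.} Suppose that two different cubes of level $k$ are not
adjacent in $T_k$. Then at most one pair of their children touch, and such a pair has the same relative position.
Indeed, this happens only in the directions $\pm(1,1,1)$ for $d=3$, and $\pm e_4,\ldots,\pm e_d$ in the layered
version. Hence all touching pairs of their descendants contain one common point.
\end{itemize}

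\subsection{The dimension formula}

\begin{prop}\label{prop_formula}
In both versions of the construction, $\Cdim K=1+h/\log L$.
\end{prop}
\begin{proof}
\emph{Lower bound.} We have $\Cdim K\geq1$ by (C1) and Proposition~\ref{prop_right}. Suppose that $h>0$, and let
$1\leq p<1+h/\log L$. By Proposition~\ref{prop_admissible}, there are $e^{hm-o(m)}$ disjoint routes of level $m$
that start in the same first-level cube $w$ and reach the opposite face. Each contains a path from
$\Gamma_{m-1}(w)$ with at most $L^m$ cubes. H\"older's inequality gives
\[
M_p(m-1)\geq e^{hm-o(m)}L^{(1-p)m}\longrightarrow\infty .
\]
So $\Cdim K\geq p$ by Theorem~\ref{th_car}.

\emph{Upper bound.} Let $p>1+h/\log L$, and let $w$ be a cube of any level $j$. In each cube of level $j+1$ inside
$w^*$, place the routes of level $m$ of all admissible words, for all channels and ports. Let $\rho$ equal
$L^{-m}$ on the cubes of these routes and $0$ elsewhere. By Proposition~\ref{prop_admissible},
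\[
\|\rho\|_p^p\leq e^{hm+o(m)}L^{(1-p)m}
\]
uniformly in $w$. Fix $m\geq1$ so that $3^d\|\rho\|_p\leq\frac14$. Choose $k_0>m+1$ so that
Proposition~\ref{prop_crossing} holds at level $k_0-1$. For an integer $I$ to be chosen below and for $k>k_0+I$, put
\[
\mu=\max\{M_p(k')^{1/p}:k-k_0-I\leq k'<k\}.
\]
We split the paths $\gamma\in\Gamma_k(w)$ into two families.

Suppose first that $\gamma$ projects to a path in $T_{j+k_0}$. This projection passes through some cube of level
$j+1$ from one face to another, so it contains a crossing of level $k_0-1$. Hence it visits all $L^m$ cubes of one
of our routes, and its projection to level $j+m+1$ has $\rho$-length at least $1$. Lemma~\ref{lem_weights} gives a
weight of norm at most $\mu/4$ for which all such $\gamma$ have length at least $1$.

By (C3), every other path visits a cube containing a point of a finite set $P$, whose size is bounded in terms of
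$N$, $d$ and $k_0$. Fix $x\in P$. For $k_0<t\leq k_0+I$, choose a cube of level $j+t$ containing $x$, and consider
the at most $7^d$ cubes of this level whose positions are at distance exactly $3$ from its position. A path of
$\Gamma_k(w)$ through $x$ visits one of them.

Apply Lemma~\ref{lem_weights} to the indicator function of these cubes. The resulting weight has norm at most
$21^d\mu$, and it is supported at distances between $N^{-j-t}$ and $5N^{-j-t}$ from $x$. Since $N>5$, the supports
for different $t$ are disjoint. So the average of these $I$ weights has norm at most $21^dI^{(1-p)/p}\mu$, and it
gives length at least $1$ to every path through $x$. As $p>1$, we can choose $I$, independently of $w$ and $k$, so
that the sum of these averages over $x\in P$ has norm at most $\mu/4$.

Adding the weights for the two families, we get $M_p(k)^{1/p}\leq\mu/2$ for all $k>k_0+I$. Therefore
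$M_p(k)\to0$, and $\Cdim K\leq p$.
\end{proof}

\subsection{The values of the conformal dimension}

For a right-computable $\beta\in[0,5]$, put
\[
\cP_\beta=\Bigl\{(t_i)\in\{0,\ldots,4\}^{\N}:\sum_{i\geq0}t_i5^{-i}\leq\beta\Bigr\}.
\]
This set is effectively closed: the machine halts when a partial sum exceeds one of the rational upper bounds for
$\beta$. The maximum in \eqref{eq_h} equals $\beta$.

\begin{theor}\label{th_values}
A real number is the conformal dimension of a connected fractal cube if and only if it is right-computable and at
least $1$.
\end{theor}
\begin{proof}
Necessity is Proposition~\ref{prop_right}. Let $Q\geq1$ be right-computable. Choose an integer $r\geq Q$, and put
$\beta=3(Q-1)/(4r)$. Apply the layered version of the construction to $\cP_\beta$. There $L$ does not depend on
$B$, so we may take $B=L^r$. By Proposition~\ref{prop_formula}, $\Cdim K=1+\frac43\beta r=Q$.
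\end{proof}

\begin{theor}\label{th_R3}
\begin{enumerate}
\item There is a connected fractal cube in $\R^3$ whose conformal dimension is not a computable number.
\item There is no algorithm which, given a connected fractal cube in $\R^3$, decides whether its conformal
dimension equals $1$.
\end{enumerate}
\end{theor}
\begin{proof}
Take $d=3$ and $B=2$, so that $\Cdim K=1+\frac{4\log2}{3\log L}\,\beta$. For item 1, use $\cP_\beta$ with $\beta$
right-computable but not computable. For item 2, use the sets $\cP$ from the proof of
Theorem~\ref{th_disconnected}. Then $\beta=0$ if the machine halts, and $\beta=5$ otherwise.
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{A number that encodes the halting problem}

Let $H\subset\N$ be the halting set, and put $\beta=\sum_{i\notin H}5^{-i}$. Enumerating $H$ gives upper bounds
decreasing to $\beta$, and $H$ can be recovered from $\beta$. The fractal cube of Theorem~\ref{th_R3} built from
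$\cP_\beta$ is a continuum in $\R^3$ defined by a finite list of integer vectors. An oracle for its conformal
dimension solves the halting problem.

\subsection{Computable values}

By Theorem~\ref{th_values}, each of $\frac32$, $\sqrt2$, $e$ and $\pi$ is the conformal dimension of a connected
fractal cube. The Hausdorff dimensions of these sets are all quotients of logarithms of integers.

\subsection{Approximation}

Use the layered version with $B=L^r$ and the sets $\cP$ from the proof of Theorem~\ref{th_disconnected}. The
conformal dimension is $1$ if the machine halts and $1+\frac{20}{3}r$ otherwise. So when $d$ is part of the input,
no algorithm approximates the conformal dimension of a connected fractal cube within any fixed additive error.

\end{document}
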